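\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\dO}{\partial\mathcal{O}}
\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf A Short Solution of the Boundary Ergodic Problem with Nonlinear Neumann Conditions in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barles and Da Lio proved that a uniformly elliptic equation $F(x,Du,D^2u)=\lambda$ in a bounded domain can be solved with the nonlinear Neumann condition $L(x,Du)=\mu$ for a suitable constant $\mu$. We give a short proof which needs no regularity estimate up to the boundary and no blow-up. A barrier reduces the question to a modulus of continuity at one interior point, and comparison is proved with quadratic polynomials as test functions. Two of the original assumptions become unnecessary, and uniqueness follows in a few lines.
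\end{abstract}

\section{Introduction}

The subject of this note is the problem
\begin{align}
F(x,Du,D^2u)&=\lambda \quad\text{in }\Om, \label{eqn}\\
L(x,Du)&=\mu \quad\text{on }\dO. \label{bc}
\end{align}
Here $\Om\subset\R^n$ is a bounded domain, $F$ is uniformly elliptic and $L$ increases in the direction of the outward normal. The number $\lambda$ is given. One looks for a function $u$ together with a number $\mu$, the boundary ergodic cost.

Unknown constants of this kind occur in ergodic control, in large time asymptotics and in homogenization. Since the work of Lions, Papanicolaou \& Varadhan \cite{LPV} they have usually been obtained by letting a discount factor tend to zero; see Ishii, Mitake \& Tran \cite{IMT} for boundary value problems in which the constant sits in the equation. The constant was placed in the boundary condition by Arisawa \cite{A}, who treated Bellman equations with linear oblique conditions. Barles \& Da Lio \cite[Theorem 2.1]{BD} then solved (\ref{eqn})-(\ref{bc}) for general $F$ and $L$. This is the theorem we reprove.

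The proof in \cite{BD} starts from an approximation with two discount factors, solved by adapting the comparison theorem of Barles \cite{B}. The oscillation of the approximate solutions is bounded by a blow-up argument. This requires limit operators $F_\infty$ and $L_\infty$, a strong maximum principle, a Hopf lemma and, above all, the H\"older estimates up to the boundary of the companion paper \cite{BDreg}. Those estimates are needed once more to pass to the limit. The extension to half-space type domains by Barles, Da Lio, Lions \& Souganidis \cite{BDLS} follows the same scheme.

We replace the blow-up and the boundary estimates by one inequality. If $u$ and $v$ are a subsolution and a supersolution of (\ref{eqn}) with $L(x,Du)\le g_1$ and $L(x,Dv)\ge g_2$ on $\dO$, then for every ball $B\subset\Om$, however small,
$$\max_{\Ob}(u-v)\le\max_B(u-v)+C_B\sup_{\dO}\,(g_1-g_2)^+ .$$
Combined with a modulus of continuity at the centre of $B$, it bounds the oscillation of the discounted solutions and shows that, once normalized, they contain a Cauchy sequence. It also gives the uniqueness of $u$ up to constants.

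Our second simplification concerns comparison. For nonlinear Neumann conditions the known proofs rest on the construction of a delicate test function (Ishii \cite{I91}, Barles \cite{B}, Ishii \& Kumagai \cite{IK}). We keep the shape of the function of \cite{B}, but we do not mollify the boundary nonlinearity. We evaluate it at two extra variables, over which we also maximize. Only quadratic polynomials then have to be differentiated. As a result the proof is self-contained apart from three basic facts on viscosity solutions: stability, Perron's method and the theorem on sums.

The other ingredients are borrowed, and we include their short proofs. The barrier is Hopf's exponential of the weight that Fursikov \& Imanuvilov \cite{FI} introduced for Carleman estimates. The interior modulus comes from the method of Ishii \& Lions \cite{IL}. Pairing an interior estimate with a barrier is a familiar idea in the regularity theory of oblique problems; see for instance Li \& Zhang \cite{LZ}. We do not prove H\"older continuity up to the boundary, which is not part of the theorem, and we do not discuss the separate result of \cite{BD} on degenerate equations with linear boundary conditions.

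Section~\ref{S:ex} contains the existence theorem, which is derived from three lemmas. Section~\ref{S:un} deals with uniqueness. The lemmas are proved in the Appendix.

\section{Existence for nonlinear boundary conditions}\label{S:ex}

We write $\nn(x)$ for the outward unit normal, $\Sn$ for the symmetric $n\times n$ matrices, $\|M\|$ for the operator norm, and $\osc u=\sup u-\inf u$. The assumptions carry the same labels as in \cite{BD}; $K,\kappa,\nu,\Kb$ are positive constants.

\medskip
\noindent{\bf (O1)} $\Om$ is bounded, open and connected, and $\dO$ is of class $W^{3,\infty}$.

\smallskip
\noindent{\bf (F1)} For $x,y\in\Ob$, $p,q\in\R^n$ and $M,N\in\Sn$,
\begin{multline*}
|F(x,p,M)-F(y,q,N)|\\
\le K\big\{|x-y|(1+|p|+|q|+\|M\|+\|N\|)+|p-q|+\|M-N\|\big\}.
\end{multline*}

\noindent{\bf (F2)} $F(x,p,M+N)\le F(x,p,M)-\kappa\Tr N$ whenever $N\ge0$.

\smallskip
\noindent{\bf (L1)} $L(x,p+t\nn(x))\ge L(x,p)+\nu t$ for $x\in\dO$, $p\in\R^n$ and $t>0$.

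\smallskip
\noindent{\bf (L2)} For $x,y\in\dO$ and $p,q\in\R^n$,
$$|L(x,p)-L(y,q)|\le\Kb\big\{(1+|p|+|q|)|x-y|+|p-q|\big\}.$$

\begin{theorem}\label{T:ex}
Let {\bf (O1)}, {\bf (F1)}, {\bf (F2)}, {\bf (L1)} and {\bf (L2)} hold, and let $\lambda\in\R$. Then (\ref{eqn})-(\ref{bc}) has a viscosity solution $u\in C(\Ob)$ for some $\mu\in\R$.
\end{theorem}

\begin{remark}
In \cite{BD} it is also assumed that $t^{-1}F(x,tp,tM)$ and $t^{-1}L(x,tp)$ converge as $t\to+\infty$. These conditions, called {\bf (F3)} and {\bf (L3)} there, are not needed. For example, a small multiple of $|p|\sin\log(1+|p|)$ may be added to $F$ or to $L$.
\end{remark}

For $a\in\R$ and $g\in C(\dO\times\R)$, let $P(a,g)$ denote the problem
$$F(x,Du,D^2u)=a\quad\text{in }\Om,\qquad L(x,Du)=g(x,u)\quad\text{on }\dO.$$
A \emph{subsolution} is a bounded upper semicontinuous function $u$ on $\Ob$ with the following property. If $\phi\in C^2$ and $u-\phi$ has a local maximum relative to $\Ob$ at $x$, then
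$$F(x,D\phi,D^2\phi)\le a,\qquad\text{or}\qquad x\in\dO\ \text{ and }\ L(x,D\phi)\le g(x,u(x)).$$
Supersolutions are defined symmetrically. By {\bf (F2)} and {\bf (L1)}, classical sub- and supersolutions are sub- and supersolutions in this sense. We use two standard facts \cite{I87}, \cite[Sections 4, 6, 7]{CIL}.

\begin{itemize}
\item \emph{Stability.} If $u_j\in C(\Ob)$ solves $P(a,g_j)$, and $u_j\to u$ and $g_j\to g$ uniformly, then $u$ solves $P(a,g)$.
\item \emph{Perron's method.} Let $g(x,t)=-\alpha t$ with $\alpha>0$. If a continuous subsolution of $P(a,g)$ lies below a continuous supersolution, then between them there is a function whose upper semicontinuous envelope is a subsolution and whose lower semicontinuous envelope is a supersolution.
\end{itemize}

The three lemmas are as follows. All balls are closed and have positive radius.

\begin{lemma}[Local comparison]\label{L:comp}
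Let $a_1<a_2$. Suppose that, near a point $x_0\in\Ob$, $u$ is a subsolution of $P(a_1,g_1)$ and $v$ is a supersolution of $P(a_2,g_2)$. If $u-v$ has a local maximum at $x_0$, then $x_0\in\dO$ and $g_1(x_0,u(x_0))\ge g_2(x_0,v(x_0))$.
\end{lemma}

\begin{lemma}[Barriers]\label{L:bar}
There is $\psi_0\in C^2(\Ob)$ such that, for all $s\ge0$, $p\in\R^n$, $M\in\Sn$ and $x\in\Ob$,
\begin{equation}\label{barF}
F\big(x,p+sD\psi_0(x),M+sD^2\psi_0(x)\big)\le F(x,p,M)-s.
\end{equation}
For each ball $B\subset\Om$ there is $\psi_B\in C^2(\Ob)$ which satisfies the same inequality for $x\in\Ob\setminus B$, and also
\begin{equation}\label{barL}
L\big(x,p+sD\psi_B(x)\big)\le L(x,p)-s\quad\text{for }x\in\dO.
\end{equation}
\end{lemma}

\begin{lemma}[Modulus at an interior point]\label{L:int}
For each $x_0\in\Om$ there is a constant $C_*$ such that every viscosity solution $u\in C(\Ob)$ of (\ref{eqn}) satisfies
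$$|u(x)-u(x_0)|\le C_*\big(1+\osc_{\Ob}u\big)\,|x-x_0|^{1/2}\quad\text{for }x\in\Ob.$$
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{T:ex}.}

\smallskip
\noindent{\bf 1.} \emph{Two inequalities.} Let $u$ be a subsolution of $P(\lambda,g_1)$ and $v$ a supersolution of $P(\lambda,g_2)$. Set $G(x)=g_1(x,u(x))-g_2(x,v(x))$ on $\dO$.

Take a ball $B\subset\Om$ and $s>\sup G^+$. By Lemma~\ref{L:bar}, $u+s\psi_B$ is a subsolution of $P(\lambda-s,\tilde g)$ in $\Ob\setminus B$, where $\tilde g(x,t)=g_1(x,t-s\psi_B(x))-s$. By Lemma~\ref{L:comp}, a maximum point of $u+s\psi_B-v$ outside $B$ would be a boundary point with $G\ge s$, and there is no such point. So the maximum is attained in $B$. Letting $s$ decrease to $\sup G^+$, we get, with $C_B=\osc\psi_B$,
\begin{equation}\label{key}
\max_{\Ob}(u-v)\le\max_B(u-v)+C_B\sup_{\dO}G^+ .
\end{equation}

Now take any $s>0$ and use $\psi_0$ instead. By {\bf (L2)}, adding $s\psi_0$ to $u$ raises $L$ by at most $s\Kb\|D\psi_0\|_\infty$. Hence Lemma~\ref{L:comp} shows that a maximum point $x_s$ of $u+s\psi_0-v$ lies on $\dO$ and satisfies
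\begin{equation}\label{weak}
G(x_s)\ge-C_0s,\qquad (u-v)(x_s)\ge\max_{\Ob}(u-v)-C_0s,
\end{equation}
where $C_0=\Kb\|D\psi_0\|_\infty+\osc\psi_0$.

\smallskip
\noindent{\bf 2.} \emph{The discounted problem.} For $0<\alpha\le1$ consider
\begin{equation}\label{disc}
F(x,Du,D^2u)=\lambda\quad\text{in }\Om,\qquad L(x,Du)=-\alpha u\quad\text{on }\dO.
\end{equation}
For a subsolution $u$ and a supersolution $v$ we have $G=-\alpha(u-v)$. Letting $s\to0$ in (\ref{weak}) gives $u\le v$.

Set $w=\|F(\cdot,0,0)-\lambda\|_\infty\,\psi_0$ and $C_1=\|w\|_\infty+\max_\pm\max_{\dO}|L(x,\pm Dw)|$. By (\ref{barF}),
$$F(x,Dw,D^2w)\le\lambda\le F(x,-Dw,-D^2w).$$
Thus $w-C_1/\alpha\le0$ is a subsolution of (\ref{disc}) and $-w+C_1/\alpha\ge0$ is a supersolution. Perron's method and the comparison just proved give a solution $u_\alpha\in C(\Ob)$ with $|\alpha u_\alpha|\le2C_1$.

\smallskip
\noindent{\bf 3.} \emph{The oscillation bound.} The function $w$ is a subsolution of $P(\lambda,C_1)$, and $-w$ is a supersolution of $P(\lambda,-C_1)$. Apply (\ref{key}) to the pairs $(u_\alpha,-w)$ and $(w,u_\alpha)$, for which $G\le3C_1$, and add the results:
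$$\osc_{\Ob}u_\alpha\le\osc_Bu_\alpha+2\osc_{\Ob}w+6C_1C_B .$$
Fix $x_0\in\Om$, and let $B_\rho$ be the ball of centre $x_0$ and radius $\rho$. Choose $B=B_\rho\subset\Om$ with $4C_*\rho^{1/2}\le1$. By Lemma~\ref{L:int}, $\osc_Bu_\alpha\le\frac12(1+\osc_{\Ob}u_\alpha)$. Therefore $\osc_{\Ob}u_\alpha\le C_2$, with $C_2$ independent of $\alpha$.

\smallskip
\noindent{\bf 4.} \emph{The limit.} Choose $\alpha_j\to0$ such that $-\alpha_ju_{\alpha_j}(x_0)$ converges, and call the limit $\mu$. By step 3, the functions $g_j=-\alpha_ju_{\alpha_j}$ converge to $\mu$ uniformly. The function $v_j=u_{\alpha_j}-u_{\alpha_j}(x_0)$ solves $P(\lambda,g_j)$. By (\ref{key}) and Lemma~\ref{L:int}, for every small $\rho$,
$$\|v_i-v_j\|_\infty\le2C_*(1+C_2)\rho^{1/2}+C_{B_\rho}\|g_i-g_j\|_\infty .$$
Letting $i,j\to\infty$ and then $\rho\to0$, we see that $(v_j)$ is a Cauchy sequence in $C(\Ob)$. By stability, its limit solves (\ref{eqn})-(\ref{bc}).\qed

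\section{Uniqueness of the cost and of the solution}\label{S:un}

The uniqueness results of \cite[Section 4]{BD} in the uniformly elliptic case are already contained in step 1.

\begin{theorem}\label{T:un}
Under the assumptions of Theorem~\ref{T:ex}, let $u$ be a subsolution of $P(\lambda_1,\mu_1)$ and $v$ a supersolution of $P(\lambda_2,\mu_2)$, where $\lambda_1\le\lambda_2$ and $\mu_1,\mu_2\in\R$. Then $\mu_1\ge\mu_2$, and if $\mu_1=\mu_2$ then $u-v$ is constant. In particular, $\mu$ in Theorem~\ref{T:ex} is unique, and $u$ is unique up to an additive constant.
\end{theorem}

\noindent{\bf Proof.} Since $u$ is also a subsolution of $P(\lambda_2,\mu_1)$, step 1 applies with $G=\mu_1-\mu_2$. Letting $s\to0$ in (\ref{weak}) gives $\mu_1\ge\mu_2$. If $\mu_1=\mu_2$, then by (\ref{key}) the set where $u-v$ attains its maximum meets every ball in $\Om$. This set is closed, so it is all of $\Ob$.\qed

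\section{Appendix}

\subsection{An inequality at a maximum point}

Lemmas~\ref{L:comp} and~\ref{L:int} both come from the next computation, whose idea is found in \cite{IL} and \cite{BR}. The statement is local.

\begin{lemma}\label{L:dbl}
Let $u$ be a subsolution of $P(a_1,g_1)$ near $x\in\Ob$, and $v$ a supersolution of $P(a_2,g_2)$ near $y\in\Ob$. Suppose that $(x,y)$ is a local maximum point of
$$u(x)-v(y)-\theta(x-y)-\phi(x),$$
where $\theta$ is $C^2$ near $x-y$ and $\phi$ is $C^2$. Set $r=|x-y|$, $p=D\theta(x-y)$ and $Z=D^2\theta(x-y)$. Let $\Lambda>0$ satisfy $\|Z\|\le\Lambda$, and let $m\ge0$ be the negative part of the least eigenvalue of $Z$. Assume that
\begin{equation}\label{fail}
\begin{aligned}
L(x,p+D\phi(x))&>g_1(x,u(x))&&\text{if }x\in\dO,\\
L(y,p)&<g_2(y,v(y))&&\text{if }y\in\dO.
\end{aligned}
\end{equation}
Then, with $C$ depending only on $K$ and $\kappa$,
$$\kappa m+a_2-a_1\le C\big(r(1+|p|)+\Lambda r^2+|D\phi(x)|+\|D^2\phi(x)\|\big).$$
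\end{lemma}

\noindent{\bf Proof.} Let $\mathcal A=\left(\begin{smallmatrix}Z&-Z\\-Z&Z\end{smallmatrix}\right)$ be the Hessian of $\theta(x-y)$ in $(x,y)$. The theorem on sums \cite[Theorem 3.2]{CIL} states that for each $\tau>0$ there are $X,Y\in\Sn$ with $(p,X)\in\overline J^{2,+}_{\Ob}(u-\phi)(x)$, $(p,Y)\in\overline J^{2,-}_{\Ob}v(y)$ and
$$-\big(\tau^{-1}+\|\mathcal A\|\big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathcal A+\tau\mathcal A^2 .$$
We take $\tau=1/(4\Lambda)$. Then $X\ge-6\Lambda I$ and, for all $\xi,\zeta\in\R^n$,
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\Big(Z+\frac{Z^2}{2\Lambda}\Big)(\xi-\zeta)\cdot(\xi-\zeta)\le2\Lambda|\xi-\zeta|^2 .$$
The choice $\xi=\zeta$ gives $N:=Y-X\ge0$. If $m>0$, take for $\xi=-\zeta$ a unit eigenvector of $Z$ with eigenvalue $-m$; this gives $N\xi\cdot\xi\ge2m$. So in all cases $\Tr N\ge2m$. The choice $\xi=\zeta+\eta$ gives $2X\zeta\cdot\eta\le N\zeta\cdot\zeta+8\Lambda|\eta|^2$, and with $\eta=X\zeta/(8\Lambda)$ we obtain $\|X\|^2\le8\Lambda\Tr N$.

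By (\ref{fail}), we have $F(x,p+D\phi(x),X+D^2\phi(x))\le a_1$ and $F(y,p,Y)\ge a_2$. Hence {\bf (F1)} and {\bf (F2)} yield
$$\kappa\Tr N+a_2-a_1\le Kr(1+2|p|+2\|X\|)+K\big(|D\phi(x)|+\|D^2\phi(x)\|\big).$$
To conclude, note that $2Kr\|X\|\le\frac\kappa2\Tr N+16\kappa^{-1}K^2\Lambda r^2$.\qed

\subsection{Proof of Lemma~\ref{L:comp}}

Suppose that the conclusion fails. We treat the case where $x_0\in\dO$ and
\begin{equation}\label{gap}
g_1(x_0,u(x_0))<c<g_2(x_0,v(x_0))
\end{equation}
for some $c$. If $x_0\in\Om$, the same argument works with $H=0$ and $Q$ a full ball, and step 3 is not needed.

\smallskip
\noindent{\bf 1.} \emph{Flattening.} Write $x=(x',x_n)$. After a rigid motion, $x_0=0$ and $\Om$ is locally $\{x_n>\gamma(x')\}$ with $\gamma\in W^{3,\infty}$. In the variables $(x',x_n-\gamma(x'))$ the operators become $F(x,Jp,JMJ^T-p_nD^2\gamma)$ and $L(x,Jp)$, where $Jp=p-p_n(D\gamma,0)$. The matrices $J$, $J^{-1}$ and $D^2\gamma$ are Lipschitz, and $-Je_n=(1+|D\gamma|^2)^{1/2}\,\nn$. So the assumptions on $F$ and $L$ persist, with other constants. We may thus suppose that $\Ob$ is $\{x_n\ge0\}$ near $0$, and that $u-v\le(u-v)(0)$ on a small half-ball $Q=\{|x|\le\rho,\ x_n\ge0\}$.

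By {\bf (L1)}, $L$ decreases in $p_n$ at rate at least $\nu$. For $z,q\in\R^{n-1}$ with $|z|\le\rho$, we can therefore define $H(z,q)$ by $L\big((z,0),(q,H(z,q))\big)=c$. By {\bf (L1)} and {\bf (L2)} there is $b\ge1$ such that
\begin{equation}\label{H}
\begin{aligned}
|H(z,q)|&\le b(1+|q|),\\
|H(z,q)-H(\tilde z,\tilde q)|&\le b\big((1+|q|)|z-\tilde z|+|q-\tilde q|\big).
\end{aligned}
\end{equation}

\noindent{\bf 2.} \emph{The test function.} Let $A=10b^2$. For $\e,\delta>0$ consider the quadratic polynomials
\begin{align*}
\theta_{z,q}(w)&=\frac{|w'|^2+|w'-\e q|^2+Aw_n^2}{2\e}+H(z,q)\,w_n,\\
\phi_z(x)&=\delta\big(|x|^2+|x'-z|^2\big).
\end{align*}
We have $|w'|^2+|w'-\e q|^2\ge\frac12|w'|^2+\frac14\e^2|q|^2$, and (\ref{H}) gives
$|H(z,q)w_n|\le\e+\frac{\e}{16}|q|^2+\frac{17}{4\e}b^2w_n^2$. Hence
$$\theta_{z,q}(w)\ge\frac{|w|^2}{4\e}+\frac{\e|q|^2}{16}-\e .$$
It follows that
$$u(x)-v(y)-\theta_{z,q}(x-y)-\phi_z(x)$$
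attains its maximum over $x,y\in Q$, $|z|\le\rho$ and $q\in\R^{n-1}$. From now on $(x,y,z,q)$ is a maximum point and $w=x-y$. Comparison with $(0,0,0,0)$ gives
$$\frac{|w|^2}{4\e}+\frac{\e|q|^2}{16}+\phi_z(x)\le u(x)-v(y)-(u-v)(0)+\e .$$
Let $\e\to0$ with $\delta$ fixed. The right side is bounded, so $w\to0$. By semicontinuity, the upper limit of the right side is then at most $0$. Both sides therefore tend to $0$, and
\begin{equation}\label{lim}
x,y,z\to0,\quad u(x)\to u(0),\quad v(y)\to v(0),\quad \frac{|w|^2}{\e}+\e|q|^2\to0 .
\end{equation}
Set $\hat q=w'/\e$. The gradient $p=D\theta_{z,q}(w)$ is given by
$$p'=2\hat q-q,\qquad p_n=H(z,q)+Aw_n/\e .$$
By (\ref{H}) and (\ref{lim}), $(1+|p|)|w|\to0$.

\smallskip
\noindent{\bf 3.} \emph{The boundary inequalities.} Let $E=(1+|q|)|z-x'|+|q-\hat q|$. Replacing $(z,q)$ by $(x',\hat q)$ cannot increase the maximum, so by (\ref{H})
$$\delta|z-x'|^2+\frac\e2|q-\hat q|^2\le\big(H(x',\hat q)-H(z,q)\big)w_n\le bE|w_n| .$$
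For small $\e$ we have $\e(1+|q|)^2\le\delta$, and then the left side is at least $\e E^2/4$. Thus $E\le4b|w_n|/\e$. Since $|p'-q|=2|q-\hat q|$,
$$|H(x',p')-H(z,q)|\le2bE\le A|w_n|/\e .$$
In view of the formula for $p_n$, we get $p_n\le H(x',p')$ if $w_n\le0$, and $p_n\ge H(x',p')$ if $w_n\ge0$. In other words,
$$L((x',0),p)\ge c\quad\text{if }w_n\le0,\qquad L((x',0),p)\le c\quad\text{if }w_n\ge0 .$$
If $x_n=0$, then $w_n\le0$, so $L(x,p+D\phi_z(x))\ge c-\Kb|D\phi_z(x)|=c-o(1)$. If $y_n=0$, then $w_n\ge0$, so $L(y,p)\le c+\Kb(1+2|p|)|w|=c+o(1)$. By (\ref{gap}) and (\ref{lim}), condition (\ref{fail}) holds for small $\e$.

\smallskip
\noindent{\bf 4.} \emph{Conclusion.} Keep $(z,q)$ fixed and apply Lemma~\ref{L:dbl} with $\Lambda=A/\e$ and $m=0$. Since $\|D^2\phi_z\|\le4\delta$, letting $\e\to0$ gives $a_2-a_1\le4C\delta$. This is false for small $\delta$.\qed

\subsection{Proof of Lemma~\ref{L:bar}}

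Let $h\in C^2(\Ob)$ be nonnegative and $\psi=e^{kh}$ with $k>0$. Then $D\psi=k\psi Dh$ and $D^2\psi=k\psi(kDh\otimes Dh+D^2h)$. By {\bf (F1)} and {\bf (F2)},
\begin{multline*}
F(x,p+sD\psi,M+sD^2\psi)-F(x,p,M)\\
\le-sk\psi\big(\kappa k|Dh|^2-K|Dh|-K\|D^2h\|\big).
\end{multline*}
On any compact set where $Dh\ne0$, the right side is at most $-s$ once $k$ is large. The choice $h=x_1+\text{const}$ gives $\psi_0$. If $Dh=-\nn$ on $\dO$ and $k\nu\ge1$, then (\ref{barL}) follows from {\bf (L1)}. Since a constant may be added to $h$, it remains to find $h\in C^2(\Ob)$ with $Dh=-\nn$ on $\dO$ and with all its critical points in the interior of $B$.

We recall the construction of \cite[Lemma 1.1]{FI}. The case $n=1$ is obvious, so let $n\ge2$. Take $h_0\in C^2(\Ob)$ equal to the distance to $\dO$ near $\dO$. Take $\chi\in C_c^\infty(\Om)$ equal to $1$ near the critical set of $h_0$. By Sard's theorem, the $C^1$ map $Dh_0:\Om\to\R^n$ has arbitrarily small regular values $\xi$. For such a small $\xi$, the critical points of $h_1(x)=h_0(x)-\chi(x)\,\xi\cdot x$ lie in the interior of $\{\chi=1\}$ and are nondegenerate. Hence there are finitely many of them.

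In a connected open set, any point can be sent to any other by a smooth diffeomorphism which is the identity outside a compact subset. Indeed, flows of cut-off constant vector fields show that the orbits of these diffeomorphisms are open. As $\Om$ minus a finite set is connected, we can move the critical points into the interior of $B$ one at a time, each time leaving the others fixed. If $\Theta$ is the resulting diffeomorphism, $h=h_1\circ\Theta^{-1}$ has the required properties.\qed

\subsection{Proof of Lemma~\ref{L:int}}

Choose $R\le1$ such that the ball of centre $x_0$ and radius $2R$ lies in $\Om$, and set $S=1+\osc_{\Ob}u$. We claim that, for some $k\ge R^{-1/2}$ depending only on $K$, $\kappa$ and $R$,
$$u(x)-u(y)-Sk|x-y|^{1/2}-SR^{-2}|x-x_0|^2\le0\quad\text{on }\Ob\times\Ob .$$
The lemma follows by taking first $x=x_0$ and then $y=x_0$, since $\Om$ is bounded.

If the maximum is positive, then at a maximum point $|x-x_0|<R$ and $0<r=|x-y|<k^{-2}\le R$. In particular $x,y\in\Om$, so no boundary condition is involved. Apply Lemma~\ref{L:dbl} with $v=u$, $a_1=a_2=\lambda$ and $\theta(w)=Sk|w|^{1/2}$. Here $|p|=\frac12Skr^{-1/2}$, $m=\frac14Skr^{-3/2}$, and we may take $\Lambda=2m$. We obtain
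$$\frac\kappa4Skr^{-3/2}\le C\big(r+Skr^{1/2}+4SR^{-2}\big)\le6CSkR^{-2}.$$
Thus $k^3<r^{-3/2}\le24C/(\kappa R^2)$, which is false for large $k$.\qed

\end{document}
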